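# Overfullness of critical graphs with small core degree: the sharp bound near n/5

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao, Chen and Shan proved that a Δ-critical graph of order n is overfull if its core has minimum degree at most 2 and Δ > n/2+1. For large n, Chen, Folz and Shan recently lowered the degree bound to about n/4, which is optimal without a condition on the core. We show that with the core condition the exact bound for large n is Δ ≥ 2⌊(n+1)/10⌋. Moreover, the core degree 2 may be replaced by Δ−κ for an absolute constant κ. This follows from a structure theorem valid for every linear maximum degree.

## 1. Introduction

Graphs are simple, and multigraphs have no loops. A *colouring* is a proper edge-colouring with Δ colours. A graph G of maximum degree Δ is *Δ-critical* if it has no colouring but every proper subgraph has one. We write n=|V(G)|. The graph is *overfull* if e(G)>Δ⌊n/2⌋. Its *core* $G_\Delta$ is the subgraph induced by the vertices of degree Δ.

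**Previous results.** A Δ-critical graph is known to be overfull in each of the following cases.

- $\delta(G_\Delta)\le2$ and Δ>n/2+1 (Cao, Chen and Shan [4]).
- $\delta(G_\Delta)\le k$ and Δ ≥ 2n/3+3k/2, where k ≥ 2 (Cao, Chen, Jing and Shan [3]).
- n is large, and either Δ ≥ (1+ε)n/2 or G is a suitable robust expander of linear degree (Chen, McDonald and Shan [6]).
- n is large and n ≤ 8⌊Δ/2⌋+8 (Chen, Folz and Shan [5]).

The last result proves the Overfull Conjecture for large graphs, and its bound is sharp for general critical graphs. The same paper reaches a bound near n/5 for regular graphs, but critical graphs with Δ ≥ 3 are never regular.

**New results.**

**Theorem 1.**

1. There are absolute constants κ and $n_0$ such that every Δ-critical graph with
$$\delta(G_\Delta)\le\Delta-\kappa\qquad\text{and}\qquad n_0\le n\le 10\lfloor\Delta/2\rfloor+8$$
is overfull.
2. For every Δ ≥ 26 there is a non-overfull Δ-critical graph with $\delta(G_\Delta)=2$ and n=10⌊Δ/2⌋+9.

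The upper bound on n is equivalent to Δ ≥ 2⌊(n+1)/10⌋. Thus, for large n, Theorem 1 gives the optimal order bound under the hypothesis $\delta(G_\Delta)\le k$, for every k from 2 to Δ−κ.

For Y⊆V(G), put def(Y)=Δ|Y|−2e(G[Y]). Call Y *tight* if |Y| is odd and def(Y)=Δ. Let $P^*$ be the Petersen graph minus a vertex. A *Petersen partition* of G is a partition of V(G) into nine tight sets whose contraction gives a multigraph with 4Δ edges and underlying graph $P^*$. If G has one, then n is odd and e(G)=Δ(n−1)/2.

**Theorem 2.** There is an absolute constant κ such that the following holds for every ε>0 and all $n\ge n_0(\varepsilon)$. Let G be Δ-critical, with Δ ≥ εn and at least κ vertices of degree less than Δ. Then one of the following holds.

- (a) G is overfull.
- (b) G has a Petersen partition in which at least five sets are not singletons.
- (c) V(G) has a partition into six sets, each of size at least (1−ε)Δ, with at most εn² edges between different sets.

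Theorem 2 implies Theorem 1(1). The core condition gives κ vertices of degree less than Δ. With ε=1/10, outcome (c) needs n ≥ 5.4Δ. A tight set with more than one vertex has at least Δ vertices, hence at least 2⌊Δ/2⌋+1. So (b) needs n ≥ 10⌊Δ/2⌋+9.

Theorem 2 also applies beyond the threshold. If $\delta(G_\Delta)\le\Delta-\kappa$, Δ ≥ (1/6+ε)n and n is large, then (a) or (b) holds. In particular n is odd, and G is at most one edge short of being overfull.

**Scope and credit.** We do not compute $n_0$, and we do not improve [4] for small n. Another version of [5] treats multigraphs and announces a description of the exceptions in wider degree ranges. I have not seen those statements and cannot exclude an overlap inside those ranges. Theorem 2 allows any positive lower bound on Δ/n.

The reduction to a parity problem between dense pieces follows the strategy of [5], and we use the palette theorem of that paper. We use neither its main theorems nor its boundary-colouring theorem. Instead, we turn the parity problem into a circuit decomposition problem on at most six nodes. The chain argument in Section 3 adapts an idea of Seymour [11] and of Alspach, Goddyn and Zhang [1].

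## 2. Tools

**(VAL)** (Vizing [12]). If xy is an edge of a Δ-critical graph, then y has at least Δ−d(x)+1 neighbours of degree Δ other than x. In particular, d(x)+d(y) ≥ Δ+2.

**(AD)** (Cao and Chen [2]). The average degree of a Δ-critical graph is (1−o(1))Δ as Δ→∞.

Suppose that the edges at each node of a multigraph are partitioned into *parts*. A path or circuit is *compatible* if it has at most one edge in each part. Circuits of length two, called digons, are allowed.

**(FF)** (Fleischner and Frank [8]). A planar multigraph with all degrees even decomposes into compatible circuits, provided that no edge cut has more than half of its edges in one part.

Let ℓ ≥ 3 be odd. We call a graph H *(σ,ℓ)-mixing* in either of two cases.

- *Ordinary case:* m=|V(H)|, and any two vertices, possibly equal, are joined by at least $\sigma m^{\ell-1}$ walks of length ℓ.
- *Bipartite case:* H has sides A and B, m=max(|A|,|B|), and the same bound holds for vertices on opposite sides.

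**(PT)** (Palette theorem, [5, Theorem 2.3]). Given σ>0 and ℓ, there are η>0 and $m_0$ with the following property. Let H be (σ,ℓ)-mixing with $m\ge m_0$. Give each vertex v a palette P(v)⊆{1,…,Δ} with $|P(v)|=d_H(v)\ge\Delta-\eta m$. Suppose that each colour is absent from at most ηm palettes. Suppose also that each colour lies in an even number of palettes (ordinary case), or in equally many palettes on A and on B (bipartite case). Then H has a colouring using exactly P(v) at each v.

We also need a standard parity argument.

**Lemma 3.** Let Q be a Δ-regular multigraph whose underlying graph is the Petersen graph and whose outer pentagon has odd total multiplicity. Suppose that a graph has a partition into nine tight sets whose contraction gives Q minus a vertex. Then that graph has no colouring.

*Proof.* In a colouring, each colour has exactly (|Y|−1)/2 edges inside a tight set Y. It therefore appears on at most one edge leaving Y, so we obtain a colouring of Q minus a vertex. This multigraph has nine vertices and 4Δ edges. Each colour thus misses exactly one vertex, and the colouring extends to Q. But every perfect matching of the Petersen graph has 0 or 2 edges on the outer pentagon. ∎

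## 3. Compatible paths on six nodes

Let Γ be a multigraph with parts, whose nodes are s, t and at most four *inner* nodes. A *family* is a set of edge-disjoint compatible s–t paths and compatible circuits. It is *augmentable* if its union is also the union of a family with exactly two more paths.

Form Γ/st by deleting the s–t edges and identifying s and t to a node 0. Give this node two parts: the edges from s and the edges from t. When the nodes of Γ/st are named by $\mathbb Z_5$, call an edge uv *red* if u−v=±1, and *blue* otherwise.

**Lemma 4.** Let $\mathcal F$ be a family with p paths and union Γ. Suppose that every s–t cut has more than p edges, and that no subfamily with at most seven members is augmentable. Then no circuit of $\mathcal F$ contains both s and t, and d(s)=d(t)=p+2. Moreover, there are four inner nodes, and they can be named 1,2,3,4 so that in Γ/st:

- (i) all five nodes are pairwise adjacent, and the number of red edges is odd;
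- (ii) at each node, red and blue edges are equally numerous, and either the red edges or the blue edges form a part.

*Proof.* A circuit through s and t is augmentable by itself, so $\mathcal F$ has none.

**Step 1: chains.** A *weak family* is defined like a family, except that its circuits may be incompatible at s and t. Given a weak family, write u→v if u and v lie on a common circuit, or if v precedes u on a path read from s.

Suppose that every s–t cut of the union has more edges than the weak family has paths. Then t is reachable from s. Otherwise the reachable nodes would define a cut met by no circuit and exactly once by each path.

Take a shortest sequence $s=v_0\to\dots\to v_q=t$, and members $F_i$ witnessing $v_{i-1}\to v_i$. We call $\{F_1,\dots,F_q\}$ a *chain* of length q. We have q ≤ 5. By minimality, $F_1$ and $F_q$ are its only circuits through s and t, respectively.

Let Λ be the union of the chain. Call the chain *blocked* if q ≥ 2 and Λ/st has no decomposition into compatible circuits. If it is not blocked, then Λ is the union of a family with two more paths and no circuit through s or t. We claim:

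$$\text{if the chain is blocked, then }\Lambda/st\text{ has five pairwise adjacent nodes.}\tag{1}$$

Let the chain have p′ paths. For every s–t cut, some arc $v_{i-1}\to v_i$ goes from the side of s to the side of t. Its witness crosses the cut at least twice if it is a circuit, and at least three times if it is a path. So the cut has at least $p'+2=d_\Lambda(s)=d_\Lambda(t)$ edges of Λ.

Apply this to {s}∪I, where I is a set of inner nodes. It says that at most half of the edges leaving I go to s. The same holds for t. Thus the two parts at 0 satisfy the cut condition of (FF). The other parts do too, since each member becomes a circuit with at most one edge in such a part. Hence Λ/st is nonplanar, which proves (1).

**Step 2: finding a simple $K_5$.** Suppose that a blocked chain has q ≤ 3. We show that it has no paths and that Λ/st is a simple $K_5$.

If q=2, the two circuits have at most ten edges in total, and we apply (1). If q=3, then $F_1$ and $F_3$ share no node, so together they have at most two edges between inner nodes. By (1), $F_2$ has at least four such edges. It is therefore a 4-circuit, and Λ has ten edges.

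Now let a blocked chain have q ≥ 4. If q=5, both $F_1$ and $F_5$ are digons. If q=4, only one inner node is not among $v_1,v_2,v_3$, and it cannot lie on both $F_1$ and $F_4$. So at least one of these is a digon.

We claim that, up to exchanging s and t, $F_1$ is a digon and $F_2$ is a path. Otherwise, up to the same symmetry, every $F_i$ with i≠3 is a circuit. By minimality, $F_1\cup F_2$ shares no node with $F_4\cup\dots\cup F_q$. By (1), $F_3$ then joins every inner node of $F_1\cup F_2$ to every remaining inner node. This forces $F_3$ to be a 4-circuit on the inner nodes. Then $v_1\to v_3$, a contradiction.

Cut the path $F_2$ at $v_1$ and attach one edge of the digon to each piece. This gives a circuit through s and $v_2$, and a path beginning with $sv_1$. At least one of the two ways of attaching is compatible at $v_1$, because $F_1$ and $F_2$ both were.

Now $s\to v_2$. Any later arc witnessed by $F_2$ survives, since by minimality its ends came after $v_1$ on $F_2$. So the new weak family has a shorter chain.

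Let $\mathcal F_0$ be a chain of $\mathcal F$, with union $\Lambda_0$. Consider any weak family with union $\Lambda_0$ and the same number of paths. It has exactly one circuit through s and one through t, and both belong to each of its chains. Since $\mathcal F_0$ is not augmentable, all these chains are blocked.

Shortening as long as q ≥ 4, we find a blocked chain with union $K\subseteq\Lambda_0$ such that K/st is a simple $K_5$. The remaining members, together with $\mathcal F\setminus\mathcal F_0$, form a family $\mathcal E$ with p paths and union Γ−E(K).

**Step 3: the parts of K.** Restricted to K/st, all parts have size at most two. Split the four edges at each node into two pairs, called *transitions*, so that every part of size two is a transition.

Every triangle contains a transition. Otherwise, delete its edges. The remainder is planar, and its only 2-edge cuts are at the nodes of the triangle. These cuts are not transitions, so (FF) completes a compatible decomposition, a contradiction. There are ten triangles and ten transitions, so each triangle contains exactly one.

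Name the neighbours of s by 1,4 and those of t by 2,3. At node 1, the edge 01 is not paired with 14. We may choose the names so that it is paired with 12. The triangle condition then forces, in turn, the transitions {02,24}, {04,43} and {03,31}. So the transitions are exactly the red pairs and the blue pairs.

This deduction shows that the pairing at one inner node determines all the others. If some inner node had no part of size two, we could change the pairing at that node alone. Hence, **at each node of K/st, the red pair or the blue pair lies in a part, and no part contains both a red and a blue edge.**

**Step 4: the other members.** Let $\mathcal E'$ consist of the members of $\mathcal E$ other than single s–t edges and circuits through s or t. They become compatible circuits in Γ/st, where we now work. If $\mathcal S\subseteq\mathcal E'$ and $|\mathcal S|\le2$, then $K\cup\mathcal S$ has no compatible circuit decomposition. Such a decomposition would augment at most seven members of $\mathcal F$.

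For a node v, call {v±1} and {v±2} its two *sides*. The edges of K between the sides form a compatible 4-circuit $Q_v$, alternately red and blue. Each edge of K lies on exactly two of these circuits, and any two of them share exactly one edge. The graph $K-E(Q_v)$ consists of two triangles, which are compatible except possibly at v.

Call a side I *locked* if the two edges of K from v to I lie in one part $\Pi_I$. A circuit *repairs* I if fewer of its edges leaving I lie in $\Pi_I$ than outside $\Pi_I$. We claim:

> (2) If every locked side of v is repaired by a member of $\mathcal S$, then $\mathcal S$ contains edges parallel to all four edges of $Q_v$.

To prove this, we check the cut condition for $(K-E(Q_v))\cup\mathcal S$. Fix a cut and a part Π. Define the *surplus* of a circuit as its number of cut edges outside Π minus its number of cut edges in Π. This is even, and it is nonnegative for a compatible circuit.

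A negative surplus occurs only for a triangle {v}∪I, when $\Pi=\Pi_I$ and the cut separates v from I. That surplus is −2. If the cut meets the other triangle, the latter has surplus 2. Otherwise the cut consists of the edges leaving I, and a repairing circuit has surplus at least 2. So the cut condition holds. By (FF) the multigraph is nonplanar, which proves (2).

Let $C\in\mathcal E'$. For some v, at least two edges of C join the two sides of v. This is clear for a digon, and otherwise follows from 2|E(C)|>5. Then C repairs every locked side of v. By (2), C is parallel to $Q_v$.

Now fix v. Each member of $\mathcal E'$ through v has one edge from v to each side, and exactly one edge between the sides. It repairs a locked side I unless its edge from v to I lies in $\Pi_I$. Two such members cannot cover $Q_v$. By (2), some locked side I is therefore repaired by none of them. Within $K\cup\mathcal E'$, the part $\Pi_I$ then consists exactly of the edges from v to I.

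Thus (i) and (ii) hold for $K\cup\mathcal E'$. They also hold for $\Lambda_0$, which consists of K and some members of $\mathcal E'$.

**Step 5: no circuit of $\mathcal E$ contains s or t.** By (ii) for $\Lambda_0$, each member of $\mathcal F_0$ uses one red and one blue edge at every inner node it visits. So $\mathcal F_0$ has no digon. By Step 2 its length is at most 3, and $K=\Lambda_0$. In particular, the two edges of K at s lie in different parts of Γ, and likewise at t. Hence K is the union of the compatible circuits
$$C'=s\,1\,3\,2\,4\,s,\qquad D=t\,2\,1\,4\,3\,t.$$

By symmetry, suppose that a circuit $C\in\mathcal E$ contains s. Then {C,D} is a chain of length 2. It is blocked, since otherwise $\mathcal F_0\cup\{C\}$ would be augmentable. By Step 2, C is parallel to C′.

Step 3 applies to C∪D with the same red and blue edges. Indeed, the other possible pairing would put {s1,13} or {12,14} in a part, whereas C and D are compatible.

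Write primes for the edges of C′. At node 1, either (s1)′ shares a part with the edge 12 of D, or (13)′ shares a part with the edge 14 of D. In the first case, (s1)′ and 13 lie in different parts. In the second, (13)′ and s1 do. Exchanging the names C and C′ if necessary, assume that (s1)′ and 13 lie in different parts. Then K∪C decomposes into

- the paths (s1)′, 13, 32, 2t and (s4)′, (42)′, (23)′, 3t;
- the circuits s1, 14, 4s and (13)′, 34, 42, 21.

Apart from (s1)′ and 13, two consecutive edges either both lie on C, or both lie on C′, or are a red and a blue edge one of which lies on D. So all four members are compatible, and $\mathcal F_0\cup\{C\}$ is augmentable, a contradiction.

Therefore d(s)=d(t)=p+2, and Step 4 describes all of Γ/st. ∎

## 4. Reduction to a parity problem

The constant κ is chosen in Section 5, independently of ε. Suppose that Theorem 2 fails for some ε, and let G run through a sequence of counterexamples with n→∞. All asymptotic notation refers to this sequence.

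By (AD), $\sum_v(\Delta-d(v))=o(n^2)$. Since G is critical and not overfull,
$$\operatorname{def}(Y)\ge\Delta\quad\text{for every odd set }Y\subseteq V(G).\tag{3}$$

The next lemma is a variant of the partitions in [9] and [5, Lemma 2.1]. We prove it because we need every linear degree.

**Lemma 5.** After passing to a subsequence, there are constants k, σ, ℓ and partitions $V(G)=U\cup V_1\cup\dots\cup V_k$ such that |U|=o(n) and each $G[V_i]$ has a spanning (σ,ℓ)-mixing subgraph $H_i$ with $\delta(H_i)\ge\Delta-o(n)$.

*Proof.* We may assume that Δ/n→ρ>0 and that the suitably labelled graphs converge in cut norm to a graphon W [10, Chapters 9 and 11]. This graphon is ρ-regular. So the operator T with kernel W/ρ is compact and self-adjoint, with norm 1.

A set C of positive measure such that W=0 almost everywhere on $C\times C^c$ has measure at least ρ. Thus [0,1] splits into finitely many minimal such sets $C_1,\dots,C_k$.

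If Tf=±f, then $\iint W(x,y)(f(x)\mp f(y))^2=0$. Hence, on $C_i$, the eigenvalue 1 has only constant eigenfunctions. The eigenvalue −1 occurs only if $C_i$ is bipartite, and its eigenfunctions then take opposite constant values on the two sides. The rest of the spectrum lies in [−λ,λ] for some λ<1.

Approximate the sets $C_i$, and their sides, by vertex sets. Only o(n²) edges join different sets or lie inside a side. Let θ→0 slowly, and move into U every vertex with fewer than Δ−θn other edges. Then |U|=o(n), and the other edges give graphs $H_i$ of minimum degree Δ−o(n).

Let f and g be the indicator functions of the $H_i$-neighbourhoods of two vertices, taken on opposite sides in the bipartite case. For bounded kernels, cut-norm convergence implies operator-norm convergence. So for fixed odd ℓ, the number of walks of length ℓ between the two vertices is, uniformly,
$$n^{\ell-1}\big(\rho^{\ell-2}\langle f,T^{\ell-2}g\rangle+o(1)\big)\ \ge\ n^{\ell-1}\big(\rho^{\ell-2}(\rho^2-\lambda^{\ell-2})-o(1)\big).$$
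Choose ℓ so that $\lambda^{\ell-2}<\rho^2$. ∎

Since outcome (c) fails, k ≤ 5.

Call a vertex *low* if its degree is at most Δ/2. All low vertices lie in U. Each other vertex of U has at least Δ/11 neighbours in some $V_i$; assign it to one such i. Let $X_i$ consist of $V_i$ and the vertices assigned to i.

Attach Δ−d(v) new leaves to each vertex v that is not low. Let $X_0$ consist of the low vertices and all the new leaves. We call $X_0,\dots,X_k$ the *classes*.

Obtain J by deleting, for each i ≥ 1, the edges of $H_i$ and the edges between $X_i\cap U$ and $V_i$. Then e(J)=o(n²). Every vertex has degree at most 10Δ/11 in J, and vertices outside U have degree o(n).

For a colouring of J, let $m_i(c)$ be the number of vertices of $X_i$ at which colour c is missing. Call the colouring *even* if $m_i(c)$ is even for all c and all i ≥ 1. A *(c,c′)-path* is a path component of the subgraph formed by the edges of colours c and c′. To *swap* it is to exchange these two colours on it.

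**Lemma 6.** J has no even colouring.

*Proof.* We turn an even colouring into a colouring of G. Let $E_c$ be the set of edges of colour c.

*Equalising.* Define the *profile* of c to be $(m_i(c)\bmod2)_{i\ge1}$. Among colourings with all profiles zero, choose one minimising $\sum_c|E_c|^2$.

Swapping a (c,c′)-path adds a vector from a fixed finite set to the profile of c, and subtracts it from the profile of c′. Swapping all such paths exchanges the two profiles, so these vectors sum to zero. By Dickson's lemma, minimal zero-sum multisets over a fixed finite subset of an abelian group have size at most some constant b. So the paths split into zero-sum groups of size at most b.

If $|E_c|-|E_{c'}|>b$, some group has between 1 and b more edges of colour c than of colour c′. Swapping that group lowers the sum of squares. Hence all $|E_c|$ are within b of each other, and so they are o(n).

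*Colouring the deleted edges at U.* Treat the vertices $u\in X_i\cap U$, i ≥ 1, one at a time. The number of colours missing at u equals its number of neighbours in $V_i$, and this is at least Δ/11. Each such neighbour sees o(n) colours, and each colour is seen by o(n) vertices. By Hall's theorem, we can properly colour the edges from u to $V_i$.

Let J′ be the resulting coloured graph. Only the graphs $H_i$ remain uncoloured. Colours are now missing only in $X_0$ and in the sets $V_i$, and each colour is missing at an even number of vertices of each $V_i$.

*Balancing the bipartite pieces.* If $H_i$ has sides $A_i,B_i$, let $D_i(c)$ be the number of vertices of $A_i$ missing c minus the corresponding number for $B_i$. These integers are even. They sum to zero over c, because both sides have degree sum $e(H_i)$ in $H_i$. Choose an even colouring of J′ minimising $\sum_{i,c}D_i(c)^2$.

Suppose that $D_i(c)\ge2$ and $D_i(c')\le-2$. Give an end of a (c,c′)-path in a bipartite $V_j$ the sign + if it lies in $A_j$ and misses c, or lies in $B_j$ and misses c′. Otherwise give it the sign −. The signs in $V_j$ sum to $D_j(c)-D_j(c')$.

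In each $V_j$ with j≠i, pair up all the path ends, using as many pairs of opposite signs as possible in the bipartite case. In $V_i$, pair each negative end with a positive end. At least four positive ends remain unpaired.

The pairs link the paths into sequences. Either some sequence joins two unpaired ends in $V_i$, or two sequences join unpaired ends in $V_i$ to $X_0$. Swap all paths in this one sequence, or in these two.

The colouring stays even, $D_i(c)$ falls by 2, and $D_i(c')$ rises by 2. For j≠i, the numbers $D_j(c)$ and $D_j(c')$ keep their sum and stay in the interval between their old values. This contradicts minimality. So all $D_i(c)$ are zero.

Finally, repeat the equalising step on J′, using $D_i(c)\in\mathbb Z$ as the ith coordinate of the profile when $H_i$ is bipartite. The sets of missing colours now satisfy the hypotheses of (PT) on every $H_i$. So G has a colouring, a contradiction. ∎

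**Lemma 7 (thinning).** Take a colouring of J, a colour c, a bounded set W of vertices, and a bounded set $\mathcal B$ of other colours. For large n, we can recolour J so that at most 504 edges of colour c avoid W, while preserving:

- the parities of all the numbers $m_i(\cdot)$;
- the colour classes of all colours in $\mathcal B$;
- the set of edges of colour c that meet W.

*Proof.* Give an edge weight 3 if both its ends are in U, and weight 1 otherwise. Subject to the three conditions, minimise the total weight of the edges of colour c.

Call a colour $c'\notin\mathcal B$ *useful* for an edge f of colour c if f is the only edge of colour c on a (c,c′)-path avoiding W, and swapping that path lowers the weight.

At most 252 edges have Δ/12 or more useful colours. Otherwise some c′ is useful for 22 edges. There are at most 21 unordered pairs of classes, allowing repetition. So two of the 22 paths have their ends in the same pair of classes. Swapping both preserves all parities and lowers the weight, a contradiction.

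Let f have colour c and avoid W. If f has an end outside U, then Δ/11−o(n) colours outside $\mathcal B$ are missing at both its ends, and all are useful. So there are at most 252 such edges. In particular, only boundedly many vertices outside U see c.

If f lies inside U, then $c'\notin\mathcal B$ is useful unless an edge of colour c′ joins an end of f to U, to W, or to a vertex seeing c. This excludes only o(n) colours. So there are at most 252 such edges too. ∎

## 5. Proof of Theorem 2

**Step 1: a matching at $X_0$.** By (VAL), the low vertices are independent, and each neighbour of a low vertex x has fewer than d(x) low neighbours. Giving each edge at x weight 1/d(x) shows that Hall's condition holds, so some matching covers all low vertices. Every other vertex of degree less than Δ in G has a leaf.

Thus J has a matching of size at least κ/2 between $X_0$ and the other classes. After renumbering, it has a matching M of size at least κ/10 between $X_0$ and $X_k$.

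Take an edge xy of $H_k$. Colour G−xy and extend the colouring to the leaves. Then x misses exactly one colour α, and y misses exactly one colour β. We have α≠β, since G has no colouring. Restricting to J gives a colouring in which, for i ≥ 1,
$$m_i(c)\text{ is odd if and only if }i=k\text{ and }c\in\{\alpha,\beta\}.\tag{4}$$

**Step 2: free colours.** Thin α and β by Lemma 7. Then repeatedly choose an edge of M whose colour γ has not been treated, call it $f_\gamma$, and thin γ with W equal to the ends of $f_\gamma$. Always preserve the colours already treated.

Every treated colour has at most 505 edges. So we can treat any prescribed constant number of colours, provided that κ is large enough.

For each treated γ≠α,β, list its edges as $x_1y_1,x_2y_2,\dots$, starting with $f_\gamma$. Apply the Erdős–Rado sunflower lemma to the vertex sets of these lists, and then the pigeonhole principle. If κ is a large enough absolute constant, we obtain $\tau=10^5$ *free* colours and a vertex set Z with the following properties.

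- The lists of the free colours have equal length, and vertices in corresponding places lie in the same class.
- Each vertex of Z occupies the same place in every list.
- All other listed vertices, called *petals*, are distinct.

The ends of $f_\gamma$ are petals, since M is a matching. No free-coloured edge has both ends in Z, since J is simple.

**Step 3: the multigraph Γ.** Form $\hat J$ from J by adding an *apex* $o_i$ for each class. Join each $v\in X_i$ to $o_i$ by one edge of each colour missing at v. Every non-apex vertex now sees every colour exactly once.

Start with the sets $X_i\cup\{o_i\}$, and move each z∈Z to the set containing the other ends of its free-coloured edges. Call the resulting sets $N_0,\dots,N_k$ *nodes*, and put $s=N_k$ and $t=N_0$. If $\partial_i(c)$ counts the edges of colour c leaving $N_i$, then
$$\partial_i(c)\equiv|N_i|-1+m_i(c)\pmod 2.\tag{5}$$

A free-coloured edge between different nodes joins two petals. Call its index j in the list a *crossing index*. The crossing indices, and the nodes they join, are the same for all free colours. The index 1 joins s and t.

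Define a multigraph Γ on the nodes as follows.

- Its *real* edges are the edges of $\hat J$ between different nodes whose colours are not free.
- For each crossing index j≠1 and each non-free colour c, it has a *virtual* edge of colour c joining the two nodes of index j.

At each node, real edges with a common non-apex end in that node form a part. Virtual edges with the same index form a part. Each edge ending at the apex forms a part by itself. No part contains two edges of the same colour.

Let c be non-free and γ free. For i ≥ 1, the degree of $N_i$ in colour c is $\partial_i(c)+\partial_i(\gamma)$, less one if i=k. By (4) and (5), the colours α and β therefore decompose into circuits. Every other non-free colour decomposes into one s–t path and circuits. Together these form a family $\mathcal F$ with union Γ and p=Δ−τ−2 paths.

**Step 4: no subfamily with at most seven members is augmentable.** Suppose that one is. Let F be its edge set, so |F| ≤ 42. Let $c_1,\dots,c_q$ be the colours of its paths. Let $\mathcal C$ consist of the colours on F together with α and β, so $|\mathcal C|\le9$.

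Let W consist of Z and the non-apex ends of the real edges of F, so |W| ≤ 1094. Thin each colour of $\mathcal C$ in turn, preserving the free colours and the other colours of $\mathcal C$. The edges of F keep their colours, and (4) still holds.

At most 18(504+1094) vertices now see a colour of $\mathcal C$ in J. We can therefore give each member of the augmented family its own free colour, whose petals avoid W and see no colour of $\mathcal C$ in J.

For a member with assigned colour γ, and each edge g of that member, with colour c, do the following.

- If g is real, recolour it γ. At each non-apex end v of g, give colour c to the old edge of colour γ. That edge lies inside a node: it goes to a petal if v∈Z, and to the apex otherwise.
- If g is virtual with index j, give colour c to the edge of colour γ with index j.

Next consider the q+2 colours γ assigned to paths. Recolour their edges $f_\gamma$ with $c_1,\dots,c_q,\alpha,\beta$, using each once. Finally, whenever an edge at a petal has changed from γ to c, recolour with γ the edge of colour c from that petal to its apex.

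The members are compatible and have different assigned colours. So the changes at each non-apex vertex exchange disjoint pairs of colours, and we have a proper colouring of J.

We check parities using (5). Each g∈F has made exactly one edge between its two nodes switch between c and γ. For γ, these changes cancel along a circuit, and along a path they cancel together with the change of $f_\gamma$. For an old colour c, they cancel along the old circuits. Along an old path, they cancel together with the edge $f_\gamma$ that received c.

Only the two edges $f_\gamma$ recoloured α and β remain. They change the parities of α and β at s and t. By (4), the new colouring is even, contrary to Lemma 6.

**Step 5: every s–t cut has more than p edges.** Each edge of G deleted in forming J lies in some $X_i$, and corresponds to a path of length two through $o_i$ in $\hat J$. Each unit of deficiency Δ−d(v) corresponds to an edge from v to a leaf or to $o_0$. Hence, if $S\subseteq V(\hat J)\setminus N_0$, then
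$$\operatorname{def}(S\cap V(G))\le\text{the number of edges of }\hat J\text{ leaving }S.\tag{6}$$
The inequality is strict if $o_i\in S$ and some deleted edge in $X_i$ has both ends outside S.

Suppose that an s–t cut of Γ has only p edges, and let S be the union of the nodes on the side of s. No circuit of $\mathcal F$ crosses the cut, so no edge of colour α does. Hence no virtual edge crosses it. Thus each free colour leaves S exactly once, and exactly p+τ=Δ−2 edges of $\hat J$ leave S.

By (5) for a free colour, |S∩V(G)| is odd. Now (6) contradicts (3).

**Step 6: the Petersen partition.** Lemma 4 now applies, so k=5.

There are no virtual edges. Indeed, they come in bundles of Δ−τ parallel edges. A bundle cannot join s and t, since its edge of colour α would lie on a circuit through both. Nor can it meet an inner node. By (i) and (ii), the number of edges from an inner node to any one node is smaller than the size of some part, and parts have at most Δ−τ edges.

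So 1 is the only crossing index. By (5), each inner node contains an even number of vertices of G, and s contains an odd number. Each of s and t is left by p+2+τ=Δ edges of $\hat J$.

At an inner node $N_i$, the part given by (ii) has h ≥ 2 edges. It therefore consists of the edges leaving $N_i$ at one vertex $z_i$ of G. The set $N_i\setminus\{z_i\}$ is left by (Δ−h)+h=Δ edges.

Contract each of the ten sets
$$s,\quad t,\quad \{z_i\},\quad N_i\setminus\{z_i\}\qquad(1\le i\le4)$$
to obtain a Δ-regular multigraph Q. This splits each node of Γ/st into a half carrying its red edges and a half carrying its blue edges. The two halves are joined by free-coloured edges. So the underlying graph of Q is the Petersen graph, and by (i) its red pentagon has odd total multiplicity.

The nine sets other than t meet V(G) in odd sets $Y_1,\dots,Y_9$. By (3) and (6), these sets are tight and equality holds in (6). Thus every deleted edge has an end in the set that contains its apex. It follows that contracting the $Y_j$ in $G[Y_1\cup\dots\cup Y_9]$ gives exactly Q−t.

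By Lemma 3, this subgraph has no colouring. By criticality it is all of G. Five different sets $Y_j$ contain all but boundedly many vertices of $V_1,\dots,V_5$, respectively. So outcome (b) holds, contrary to the choice of G. ∎

## 6. Sharpness

We prove Theorem 1(2) by the classical Meredith-type expansion of a Petersen multigraph. Regular examples with one more vertex appear in [5]. Here we must also check criticality and the core degree.

Let m=2⌊Δ/2⌋+2, so m ≥ 28. Let L be $K_m$ if Δ is odd, and $K_m$ minus a perfect matching if Δ is even. Then L is Δ-regular. Fix a vertex w of L, and call its neighbours *ports*.

Every regular graph of even order m and degree at least 6m/7 has a 1-factorisation [7]. This applies to L, and to L minus any Hamilton cycle.

Take the Petersen graph with outer pentagon $a_0\dots a_4$ and spokes $a_ib_i$. Give each spoke multiplicity Δ−2, and call the result Q. Delete $b_0$. Replace each $a_i$ by a copy of L−w, attaching the edges at $a_i$ to distinct ports.

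The resulting graph G is simple. It has 5(m−1)+4=10⌊Δ/2⌋+9 vertices and Δ(n−1)/2 edges, so it is not overfull. By Lemma 3, it has no colouring.

*Core degree.* In the copy replacing $a_0$, two ports are used, and the other Δ−2 ports have degree Δ−1. If Δ is odd, each used port has degree Δ and exactly two neighbours of degree Δ. If Δ is even, the same holds for the unique non-port of this copy. Together with (VAL), this gives $\delta(G_\Delta)=2$ once G is shown to be critical.

*Criticality.* We use the well-known fact that $P^*$ is 3-critical. Adding Δ−3 colours on the spokes shows that $Q-b_0$ minus any edge has a colouring. This extends into each copy of L−w by permuting a 1-factorisation of L. So G−e has a colouring whenever e lies outside the copies.

Now let e lie in the copy replacing $a_i$. Choose an edge $g=a_iy$ of $P^*$. If i≠0, choose it so that its port is not an end of e; there are three candidates. Colour $P^*-g$ with three colours, and give g a colour missing at y. Exactly one other edge g′ at $a_i$ has that colour.

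Add the Δ−3 spoke colours, and extend into the other four copies. Let p and p′ be the ports of g and g′.

If e≠pp′, the nearly complete graph L has a Hamilton cycle containing pw, wp′ and e. Colour this cycle alternately with two colours, and 1-factorise the rest of L. Delete e, and swap the two colours along one of the two resulting paths from w. Now wp and wp′ have the same colour, and there is no other conflict. After permuting the colours, this completes a colouring of G−e.

If e=pp′, then i=0. Colour L−w so that e has the common colour of g and g′, and delete e. Again we obtain a colouring of G−e.

Since G has no isolated vertices, it is Δ-critical. ∎
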